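\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}

\title{On Wigderson's Dimension Expander Conjecture over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigderson conjectured that the generators of an expanding Cayley graph act as a dimension expander in every irreducible representation of the group. This is a theorem over the complex numbers, and it is known to fail when the characteristic of the field divides the order of the group. We disprove the conjecture in the remaining, coprime, case over every field of positive characteristic. For each prime $p$ and infinitely many $n$, we construct an absolutely irreducible solvable subgroup of $\GL_n(\FF_p)$ of order prime to $p$, with a generating set whose size and spectral gap are bounded by absolute constants, and whose dimension expansion is only $O(\log n/\sqrt{n})$. The construction starts from a technique developed for finite-field interference networks: an extension of the ground field is represented by companion matrices, and interference is aligned along consecutive powers of a generator. Weil's bound shows that the aligned matrices generate an expanding Cayley graph of large degree, and a wreath product reduces the degree to a constant while keeping the alignment. We also show that the conjecture fails when the characteristic is almost exponential in $n$ and, in odd characteristic, for groups of signed permutation matrices.
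\end{abstract}

\section{Introduction}\label{sec:intro}

Over the last two decades, much of the theory of expander graphs has acquired a linear-algebraic counterpart, with subspaces in place of subsets. A central object is the {\em dimension expander}: a bounded number of $n\times n$ matrices that together enlarge every subspace of dimension at most $n/2$ by a constant factor. The notion is due to Barak, Impagliazzo, Shpilka and Wigderson, and the problem of constructing such matrices was posed in 2004 \cite{Wig}. A survey is given in \cite{DW}.

Wigderson also proposed a general source of examples. He conjectured that if a Cayley graph of a finite group is an expander, then its generators form a dimension expander in every irreducible representation of the group (see \cite{Wig,DW}). Lubotzky and Zelmanov \cite{LZ} confirmed this in characteristic zero, by an argument that relies on unitarity. They also gave an example where the statement fails over a finite field, but there the characteristic divides the order of the group (see the account in \cite{GRX}). This left the {\em coprime} case, where the characteristic is positive and does not divide the order. Coprime representations are completely reducible and lift to characteristic zero, so it is natural to expect them to behave like complex ones.

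Progress over finite fields has come from other directions. Dvir and Shpilka \cite{DS} obtained dimension expanders with logarithmically many matrices, and the monotone expanders of Bourgain and Yehudayoff \cite{BY} give a constant number of matrices over every field. Algebraic constructions over large fields appear in \cite{FG,GRX}. Recently, Jezernik and Reineke \cite{JR} showed that random matrices over a finite field attain every expansion coefficient below the optimal one. These works do not decide the coprime case of the conjecture, which to our knowledge has remained open.

In this paper we settle it using an idea from network information theory. Hong and Caire \cite{HC}, and independently Krishnamurthy and Jafar \cite{KJ}, treat a scalar channel over an extension field as a vector channel over the ground field. In \cite{HC} the channel coefficients become powers of a {\em companion matrix}. Following the alignment schemes of \cite{CJ,Gou}, signals are then sent along $1,\gamma,\gamma^2,\ldots$, so that multiplication by $\gamma$ costs one extra dimension. Two features of this picture are relevant to us: 1) the matrices form a group of order prime to the characteristic; 2) the group has many elements that nearly preserve a common ground-field subspace. Such subspaces are the goal of interference alignment, and they are exactly what a dimension expander must avoid.

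\subsection{Contributions}

We show that the conjecture is false over every field of positive characteristic. For each prime $p$ we construct absolutely irreducible subgroups of $\GL_n(\FF_p)$ of order prime to $p$, with bounded-degree expanding Cayley graphs, whose generators have dimension expansion $O(\log n/\sqrt n)$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The bounds on the degree and on the spectral gap do not depend on $p$. We also exclude two natural repairs of the conjecture. It does not suffice to require $\log p\ge\omega(n)$, for any given function $\omega(n)=o(n)$ (Corollary~\ref{cor:large}). Nor does it suffice to restrict to signed permutation matrices (Theorem~\ref{thm:sign}).

The proof has two steps. First, for a companion matrix $\Cm$, the invertible matrices $c\Id-\Cm$ are all aligned on the same subspaces, and yet they generate an expanding Cayley graph. This expansion property goes back to Chung \cite{Chung} and Katz \cite{Katz}. The group they generate is abelian, so the degree is necessarily unbounded. The second step is a general method for passing to a constant number of generators while preserving coprimality, irreducibility and alignment (Theorem~\ref{thm:red}). It builds on the expanding orbits of Alon, Lubotzky and Wigderson \cite{ALW} and of Meshulam and Wigderson \cite{MW}, and on the bounded generation method of Shalom \cite{Shalom} and Kassabov \cite{Kas}. Commutators in wreath products were used earlier to construct expanders by Rozenman, Shalev and Wigderson \cite{RSW}.

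Section~\ref{sec:rep} sets up the matrix representation and the aligned subspaces. Section~\ref{sec:model} defines the two notions of expansion and states the conjecture. The counterexamples are presented in Section~\ref{sec:main}, and the reduction of the number of generators is proved in Section~\ref{sec:red}. Section~\ref{sec:sign} treats signed permutation matrices, and Section~\ref{sec:con} lists some remaining questions.

\section{Matrix Representation of a Ring Extension}\label{sec:rep}

Let $p$ be a prime, let $q=p^e$, let $m\ge2$ be a divisor of $q-1$, and let $\zeta\in\FF_q^\star$ have order $m$. We work in the extension
\[
R=\FF_q[x]/(x^m-1).
\]
Evaluation at $1,\zeta,\ldots,\zeta^{m-1}$ is a ring isomorphism $R\to\FF_q^m$. Unless another field is named, dimensions are taken over the ground field $\FF_p$, so that $\dim R=em$.

In the $\FF_q$-basis $1,x,\ldots,x^{m-1}$, multiplication by $v(x)$ has matrix $v(\Cm)$, where $\Cm$ is the companion matrix of $x^m-1$. As in \cite{HC}, each entry in $\FF_q$ can in turn be replaced by an $e\times e$ matrix over $\FF_p$. Working over the ground field gives access to linear maps of $R$ that are not multiplications.

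\begin{definition}\label{def:N}
Let $A\cong(\FF_q^\star)^m$ be the group of units of $R$, acting on $R$ by multiplication. Let $\theta$ and $\phi$ be the ring automorphisms
\[
\theta\Big(\sum_i c_ix^i\Big)=\sum_i c_i\zeta^ix^i,\qquad
\phi\Big(\sum_i c_ix^i\Big)=\sum_i c_i^{\,p}x^i .
\]
They have orders $m$ and $e$, and $\phi\theta\phi^{-1}=\theta^p$. We put $H=\langle\theta\rangle\rtimes\langle\phi\rangle$ and $N=A\rtimes H\le\GL_{em}(\FF_p)$. Thus $|N|=(q-1)^mme$.
\hfill$\lozenge$
\end{definition}

\begin{example}
For $q=7$, $m=3$ and $\zeta=2$ we have
\[
\Cm=\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix},\qquad
\theta=\begin{bmatrix}1&0&0\\0&2&0\\0&0&4\end{bmatrix},\qquad
3\Id-\Cm=\begin{bmatrix}3&0&-1\\-1&3&0\\0&-1&3\end{bmatrix}.
\]
The last matrix raises degrees by at most one. Over $\FF_7$ its eigenvalues are $2,1,6$, so its order is $6$. Over the rationals its order is infinite.
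\hfill$\lozenge$
\end{example}

A matrix group over $\FF_p$ is {\em absolutely irreducible} if it is irreducible over the algebraic closure $\overline{\FF}_p$. By Burnside's theorem, this holds if and only if it spans the full matrix algebra. Such a group is therefore irreducible over every field of characteristic $p$. We will use the following standard criterion.

\begin{lemma}\label{lem:crit}
Let a group $G$ act linearly on $V=\bigoplus_iV_i$ and permute the summands transitively. If the $V_i$ are pairwise non-isomorphic irreducible modules for a subgroup $B\le G$, then $V$ is irreducible.
\end{lemma}
\begin{IEEEproof}
A $B$-invariant subspace is a sum of some of the $V_i$. If it is nonzero and $G$-invariant, it contains all of them.
\end{IEEEproof}

\begin{lemma}\label{lem:irr}
The group $N$ is absolutely irreducible on $R$.
\end{lemma}
\begin{IEEEproof}
The $em$ ring homomorphisms $\iota_{ij}(v)=v(\zeta^i)^{p^j}$, for $0\le i<m$ and $0\le j<e$, identify $R\otimes_{\FF_p}\overline{\FF}_p$ with $\overline{\FF}_p^{\,em}$. The group $A$ acts on the coordinate lines through the characters $\iota_{ij}|_A$. Since $q>2$, each element of $R$ is a sum of two units, so these characters are distinct. The group $H$ permutes the lines, and it does so transitively because $\iota_{ij}=\iota_{00}\circ\phi^j\theta^i$. Lemma~\ref{lem:crit} applies.
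\end{IEEEproof}

Consider now the units of degree one and the subspaces spanned by consecutive powers:
\[
D=\{c-x:\ c\in\FF_q,\ c^m\ne1\}\subseteq A,\qquad
R_k=\mathrm{span}_{\FF_q}\{1,x,\ldots,x^{k-1}\}.
\]

\begin{lemma}[Alignment]\label{lem:align}
For $1\le k<m$, the subspace $R_k$ is $H$-invariant, and $\dim(R_k+aR_k)\le(1+1/k)\dim R_k$ for all $a\in D$.
\end{lemma}
\begin{IEEEproof}
The maps $\theta$ and $\phi$ preserve degrees, and $R_k+(c-x)R_k\subseteq R_{k+1}$.
\end{IEEEproof}

\begin{definition}
A random element $y$ of a finite abelian group is {\em $\beta$-biased} if $\mathrm{Re}\,\EE\chi(y)\le\beta$ for every nontrivial complex character $\chi$ of the group.
\hfill$\lozenge$
\end{definition}

The next lemma is the split case of the estimate used in \cite{Chung,Katz}.

\begin{lemma}\label{lem:weil}
If $q\ge4m^2$, a uniformly random element of $D$ is $\frac12$-biased in $A$.
\end{lemma}
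\begin{IEEEproof}
We use Weil's bound \cite[Th.~5.41]{LN}. Let $\psi$ be a multiplicative character of $\FF_q$ of order $s>1$, with $\psi(0)=0$. If a monic polynomial $F$ over $\FF_q$ has $m$ distinct roots and is not an $s$-th power, then $|\sum_{c\in\FF_q}\psi(F(c))|\le(m-1)\sqrt q$.

Take $\psi$ of order $q-1$. A nontrivial character of $A$ has the form $\chi(v)=\prod_i\psi(v(\zeta^i))^{k_i}$, where $1\le k_i\le q-1$ and some $k_i<q-1$. Put $F(c)=\prod_i(c-\zeta^i)^{k_i}$. Since $m\le\sqrt q/2$,
\[
\Big|\sum_{a\in D}\chi(a)\Big|=\Big|\sum_{c\in\FF_q}\psi(F(c))\Big|\le(m-1)\sqrt q\le\frac q2-\sqrt q\le\frac{q-m}{2}=\frac{|D|}{2}.
\]
\end{IEEEproof}

\section{Expansion Models}\label{sec:model}

Throughout, $S$ is a {\em symmetric} multiset in a finite group $G$, meaning that $s$ and $s^{-1}$ occur equally often.

\subsection{Expansion of the Cayley Graph}

Let $\lambda(G,S)$ be the norm of the operator $|S|^{-1}\sum_{s\in S}s$ on the mean-zero functions in $\ell^2(G)$. A family of Cayley graphs is an expander family if $|S|$ is bounded and $\lambda(G,S)$ is bounded away from $1$. The inequality $\lambda(G,S)<1$ implies that $S$ generates $G$.

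\subsection{Expansion of Subspaces}

The {\em dimension expansion} of a collection $S$ of $n\times n$ matrices over a field $\FF$, with $n\ge2$, is
\[
\mu_{\FF}(S)=\min_{W}\ \frac{\dim_{\FF}\big(W+\sum_{s\in S}sW\big)}{\dim_{\FF}W}-1,
\]
where $W$ ranges over the nonzero subspaces of $\FF^n$ of dimension at most $n/2$. Extending the field cannot increase this quantity, since $W$ can be extended along with it. We state the conjecture in a weak form, which assumes coprimality and lets the constant depend on both the field and the degree.

\begin{conjecture}[Wigderson]\label{conj}
For every field $\FF$, every $d$ and every $\lambda<1$ there is $\mu>0$ with the following property. If $|G|\neq0$ in $\FF$, $|S|=d$ and $\lambda(G,S)\le\lambda$, then $\mu_{\FF}(\rho(S))\ge\mu$ for every irreducible representation $\rho$ of $G$ over $\FF$ of dimension at least $2$.
\end{conjecture}

\begin{definition}
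A pair $(G,S)$ is {\em $(d,\lambda)$-admissible} of dimension $n$ over $\FF_p$ if $G$ is a solvable, absolutely irreducible subgroup of $\GL_n(\FF_p)$ of order prime to $p$, $|S|=d$, and $\lambda(G,S)\le\lambda$.
\hfill$\lozenge$
\end{definition}

An admissible pair satisfies the hypotheses of Conjecture~\ref{conj} over every field of characteristic $p$.

\section{Coprime Representations over $\FF_p$}\label{sec:main}

Our counterexamples are supplied by the following theorem.

\begin{theorem}\label{thm:main}
There are absolute constants $d$, $K$ and $\lambda<1$ with the following property. Let $q=p^e$ with $p\nmid e$, and let $m\ge2$ be a divisor of $q-1$ with $4m^2\le q$. Then there is a $(d,\lambda)$-admissible pair $(G,S)$ of dimension $n$ over $\FF_p$ such that
\[
\tfrac12\,em^2\ln q\le n\le K\,em^2\ln q\qquad\text{and}\qquad \mu_{\FF_p}(S)\le\frac3m .
\]
\end{theorem}
\begin{IEEEproof}
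The proof is given in Section~\ref{sec:proofmain}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
For every prime $p$ there are $(d,\lambda)$-admissible pairs over $\FF_p$ of arbitrarily large dimension $n$ with
\[
\mu_{\FF_p}(S)\le K'\,\frac{\ln n}{\sqrt n},
\]
where $K'$ is an absolute constant. In particular, Conjecture~\ref{conj} is false over every field of positive characteristic.
\end{corollary}
\begin{IEEEproof}
Let $j\ge2$ be prime to $p$ and put $m=p^j-1$. Take $e=3j$ if $p\ne3$, and $e=4j$ if $p=3$. Then $p\nmid e$, $m\mid q-1$ and $q\ge(m+1)^3\ge4m^2$, so Theorem~\ref{thm:main} applies. It gives $n\ge m+1$, and hence $\ln q\le4\ln n$ and $e\le 6\ln n$. Therefore $n\le24Km^2\ln^2n$, which yields $3/m\le 3\sqrt{24K}\,\ln n/\sqrt n$. Finally, $n\to\infty$ as $j\to\infty$.
\end{IEEEproof}

\begin{corollary}\label{cor:large}
Let $\omega(n)=o(n)$ and $\epsilon>0$. There are a prime $p$ and a $(d,\lambda)$-admissible pair of dimension $n$ over $\FF_p$ with $\ln p\ge\omega(n)$ and $\mu_{\FF_p}(S)\le\epsilon$.
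\end{corollary}
\begin{IEEEproof}
Fix $m\ge\max\{2,3/\epsilon\}$. By Dirichlet's theorem there are arbitrarily large primes $p\equiv1\pmod m$. Apply Theorem~\ref{thm:main} with $q=p$. As $p\to\infty$ we have $n\to\infty$ and $\ln p\ge n/(Km^2)$, and the last quantity eventually exceeds $\omega(n)$.
\end{IEEEproof}

\begin{remark}
Requiring a smaller $\lambda$ does not help. Let $S^k$ be the multiset of all $d^k$ products of $k$ elements of $S$, so that $\lambda(G,S^k)\le\lambda^k$. For fixed $W$, the function $g\mapsto\dim(W+gW)-\dim W$ is subadditive under products. Hence $\mu_{\FF_p}(S^k)\le kd^k\mu_{\FF_p}(S)$, which still tends to zero for each fixed $k$.
\hfill$\lozenge$
\end{remark}

\subsection{Comparison with Characteristic Zero}\label{sec:zero}

We recall the argument of \cite{LZ}. Let $G$ be a finite irreducible group of unitary $n\times n$ matrices with $\lambda(G,S)\le\lambda$. Let $\Pi$ be the orthogonal projection onto a complex subspace $W$ of dimension $k\le n/2$. By Schur's lemma, $\Pi-(k/n)\Id$ is orthogonal to all matrices fixed by conjugation, and its squared Frobenius norm is at least $k/2$. So some $s\in S$ satisfies $\|s\Pi s^{-1}-\Pi\|_F^2\ge(1-\lambda)k$. The left side is at most $2(k-\dim_{\CC}(W\cap sW))$, and therefore
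\begin{equation}\label{eq:LZ}
\mu_{\CC}(S)\ge(1-\lambda)/2 .
\end{equation}

Our representations lift to characteristic zero, and the lifts satisfy (\ref{eq:LZ}). What does not lift is Lemma~\ref{lem:align}. Lifting replaces the eigenvalues $c-\zeta^i$ by complex roots of unity. This respects their products, which define the group, but not the additive relations that produce the alignment.

\subsection{Proof of Theorem~\ref{thm:main}: The Counterexample}\label{sec:proofmain}

We apply Theorem~\ref{thm:red} below to the group $N$ of Definition~\ref{def:N}, acting on $U=R$. Its order $(q-1)^mme$ is prime to $p$, and it is absolutely irreducible by Lemma~\ref{lem:irr}. Let $y$ be uniform on $D$. It is $\frac12$-biased by Lemma~\ref{lem:weil}. By Lemma~\ref{lem:align}, the subspace $U_0=R_{\lfloor m/2\rfloor}$ satisfies the alignment hypothesis with $\epsilon=1/\lfloor m/2\rfloor\le3/m$. The bounds on $n$ follow from $\dim U=em$ and $\frac12m\ln q\le\ln|N|\le2m\ln q$.
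\hfill\IEEEQED

\section{Reduction to a Bounded Number of Generators}\label{sec:red}

In this section $N$, $A$, $H$, $\theta$ and $\phi$ are arbitrary, subject to the hypotheses below.

\begin{theorem}\label{thm:red}
There are absolute constants $d$, $K_0$ and $\lambda<1$ with the following property. Let $U$ be a finite-dimensional vector space over $\FF_p$, and let $N\le\GL(U)$ be absolutely irreducible, of order prime to $p$. Suppose that:
\begin{enumerate}
\item $N=A\rtimes H$, where $A$ is abelian, $H=\langle\theta,\phi\rangle$, and $\langle\theta\rangle$ is normal in $H$;
\item $y$ is a $\frac12$-biased random element of $A$;
\item $U_0$ is an $H$-invariant subspace with $0<\dim U_0\le\frac12\dim U$, and $\dim(U_0+aU_0)\le(1+\epsilon)\dim U_0$ for all $a$ in the support of $y$.
\end{enumerate}
Then there is a $(d,\lambda)$-admissible pair $(G,S)$ of dimension $n$ over $\FF_p$ with $\mu_{\FF_p}(S)\le\epsilon$ and
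\[
\dim U\cdot\ln|N|\le n\le K_0\dim U\cdot\ln|N| .
\]
Each element of $G$ is a block permutation matrix times a block diagonal matrix with blocks in $N$.
\end{theorem}

The idea is to store many samples of $y$ in the diagonal blocks of a single generator. Commutators with block permutations then switch the samples on and off independently, which is enough for expansion. The proof occupies the rest of this section. We write $[g,h]=ghg^{-1}h^{-1}$, and $N'$ for the commutator subgroup of $N$.

\subsection{Three Tools for Expansion}

Given a unitary representation of a finite group and a vector $v$, put
\[
\delta(Y)=\max_{g\in Y}\|gv-v\|
\]
for a subset $Y$ of the group. Then $\delta(Y^{-1})=\delta(Y)$ and $\delta(YZ)\le\delta(Y)+\delta(Z)$.

\begin{lemma}\label{lem:ab}
If an abelian subgroup $B$ has a $\frac{15}{16}$-biased random element supported on $Y\subseteq B$, then $\delta(B)\le6\,\delta(Y)$.
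\end{lemma}
\begin{IEEEproof}
Let $z$ be the random element, and write $v=\sum_\chi v_\chi$ according to the characters of $B$. Then
\[
\delta(Y)^2\ge\EE\|zv-v\|^2=\sum_{\chi\neq1}2\big(1-\mathrm{Re}\,\EE\chi(z)\big)\|v_\chi\|^2\ge\tfrac18\|v-v_1\|^2 .
\]
Also $\delta(B)\le2\|v-v_1\|$, and $2\sqrt8<6$.
\end{IEEEproof}

\begin{lemma}\label{lem:T}
There are absolute constants $d_0,\kappa_0$ with the following property. For $r\in\{11,13\}$ and every $j\ge1$, there is a group $T$ of order $r^{8j}$ with a generating set $S_T$ of size at most $d_0$, such that $\delta(T)\le\kappa_0\,\delta(S_T)$ for every unitary representation and every vector.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma(k)$ be the kernel of $\mathrm{SL}_3(\ZZ)\to\mathrm{SL}_3(\ZZ/k\ZZ)$. The group $\Gamma(r)$ is a lattice in $\mathrm{SL}_3(\mathbb R)$, so it has Kazhdan's property (T) \cite[Ch.~1]{BHV}. That is, it has a finite generating set $S_0$ and a constant $\epsilon_0>0$ such that $\max_{s\in S_0}\|sv-v\|\ge\epsilon_0\|v\|$ in every unitary representation without nonzero invariant vectors. Take $T=\Gamma(r)/\Gamma(r^{j+1})$, which has order $r^{8j}$, and let $S_T$ be the image of $S_0$. Subtracting from $v$ its invariant component gives $\delta(T)\le(2/\epsilon_0)\delta(S_T)$.
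\end{IEEEproof}

The third tool is in substance due to \cite{ALW,MW}. We include a short proof of the case we need, following their method of counting vectors by rank. The group $T$ acts on tuples indexed by $T$ via $(hw)_t=w_{h^{-1}t}$.

\begin{lemma}\label{lem:orb}
Let $T$ be as in Lemma~\ref{lem:T}, let $\ell\le7$ be a prime, and put $M=24(d_0+3)$. There are $v_1,\ldots,v_M\in\FF_\ell^{\,T}$ such that $hv_j$, for independent uniform $h\in T$ and $j\in\{1,\ldots,M\}$, is $\frac12$-biased in the additive group $\FF_\ell^{\,T}$.
\end{lemma}
\begin{IEEEproof}
Define the {\em rank} of $w\in\FF_\ell^{\,T}$ as the $\FF_\ell$-dimension of the span of its translates. We first count the vectors of rank $k$.

Fix a Sylow $r$-subgroup $P$ of $\GL_k(\FF_\ell)$. Let $o$ be the order of $\ell$ modulo $r$, let $J=\lfloor k/o\rfloor$, and let $\nu$ be the $r$-adic valuation. Since $r$ is odd, $\nu(\ell^{oi}-1)=\nu(\ell^o-1)+\nu(i)$. The order of $P$ is the $r$-part of $\prod_{i\le k}(\ell^i-1)$, so
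\[
|P|=r^{J\nu(\ell^o-1)+\nu(J!)}\le\ell^{\,oJ}r^{J/(r-1)}\le(2\ell)^k .
\]
If $w$ has rank $k$, then in a suitable basis $T$ acts on the span of its translates through a homomorphism $T\to P$. There are at most $|P|^{d_0}$ such homomorphisms. Since $w_t=(t^{-1}w)_1$, the vector $w$ is determined by this homomorphism, its own coordinates, and the coordinates of the functional of evaluation at $1\in T$. So at most $\ell^{2k}(2\ell)^{kd_0}\le14^{k(d_0+2)}$ vectors have rank $k$.

Now choose the $v_j$ independently and uniformly. Fix $w$ of rank $k\ge1$, with linearly independent translates $h_1w,\ldots,h_kw$. Let $Z_{h,j}=\cos(2\pi\langle hw,v_j\rangle/\ell)$, and let $Z$ be the average of $Z_{h,j}$ over $h$ and $j$. The required bound for the character indexed by $w$ is $Z\le\frac12$. We have
\[
MkZ=\frac1{|T|}\sum_{h\in T}\ \sum_{i=1}^k\sum_{j=1}^MZ_{hh_i,j}.
\]
For each fixed $h$, the $Mk$ inner terms are independent, have mean zero and lie in $[-1,1]$. By convexity and Hoeffding's lemma, $\EE\exp(MkZ/2)\le\exp(Mk/8)$. Hence $\PP(Z>\frac12)\le\exp(-Mk/8)$. The probability that some nonzero $w$ violates the bound is at most
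\[
\sum_{k\ge1}14^{k(d_0+2)}\exp\big(-3k(d_0+3)\big)\le\sum_{k\ge1}\exp(-3k)<1 .
\]
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:red}: Construction}

\subsubsection{The group}

Put $(b,u)=(7,2)$ if $p\notin\{3,7\}$, and $(b,u)=(5,4)$ otherwise. Let $Q=\langle\tau\rangle\langle\sigma\rangle$ be the permutation group on $\ZZ_b$ generated by
\[
\tau(i)=i+1,\qquad\sigma(i)=ui .
\]
Its order is $21$ or $10$, respectively, and so is prime to $p$. Both $\tau$ and $\sigma$ have prime order at most $7$. Choose $r\in\{11,13\}$ different from $p$, and let $T$ be a group from Lemma~\ref{lem:T} with
\begin{equation}\label{eq:T}
32\ln|N|\le|T|\le 32\,r^8\ln|N| .
\end{equation}
Define
\[
\tN=\Big\{(g_i)_{i\in\ZZ_b}\in N^b:\ \prod_ig_i\in N'\Big\},\qquad
G=(\tN\rtimes Q)^T\rtimes T .
\]
Here $\tN$ is the kernel of the product homomorphism $N^b\to N/N'$, so it is a subgroup, and it is stable under permutations of the coordinates. For $i\ne j$ and $g\in N$, let $\Delta_{i,j}(g)\in\tN$ have entry $g$ in position $i$, entry $g^{-1}$ in position $j$, and the identity elsewhere. If $X\le N$ is abelian, then $\Delta_{i,j}(X)$ is a subgroup isomorphic to $X$.

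The group $G$ is solvable and has order prime to $p$. It acts faithfully on
\[
V=\bigoplus_{(i,t)\in\ZZ_b\times T}U ,
\]
with $\tN^T$ acting block-diagonally and $Q^T\rtimes T$ permuting the blocks transitively. The dimension $n=b|T|\dim U$ satisfies the stated bounds by (\ref{eq:T}).

The subgroup $\tN^T$ acts on each block through a surjection onto $N$, hence absolutely irreducibly. Given distinct blocks $(i,t)$ and $(j,t')$, choose $k\notin\{i,j\}$ and $g\in N\setminus\{1\}$. The element equal to $\Delta_{i,k}(g)$ at $t$, and to the identity elsewhere, acts nontrivially on the first block and trivially on the second. So the blocks are pairwise non-isomorphic, also over $\overline{\FF}_p$. By Lemma~\ref{lem:crit}, $G$ is absolutely irreducible.

\subsubsection{The generators}

Let $\mathcal X$ consist of the three abelian groups $A$, $\langle\theta\rangle$ and $\langle\phi\rangle$. Each has a $\frac12$-biased random element: $y$ for $A$, and the uniform element for the other two. For $X\in\mathcal X$, take independent samples $(g^X_t)_{t\in T}$ of this element, as in \cite{AR}. By Hoeffding's inequality, a given nontrivial character $\chi$ of $X$ violates
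\begin{equation}\label{eq:sample}
\frac1{|T|}\sum_{t\in T}\mathrm{Re}\,\chi(g^X_t)\le\frac34
\end{equation}
with probability at most $\exp(-|T|/32)\le1/|N|$. There are fewer than $|N|$ such characters, so we can fix samples for which (\ref{eq:sample}) holds for all of them. The generators are:
\begin{itemize}
\item the elements of $S_T$;
\item the $M$ elements of $\langle\sigma\rangle^T$ and the $M$ elements of $\langle\tau\rangle^T$ provided by Lemma~\ref{lem:orb};
\item the three elements $f_X=\big(\Delta_{1,0}(g^X_t)\big)_{t\in T}\in\tN^T$, for $X\in\mathcal X$.
\end{itemize}
Let $S$ consist of these elements and their inverses, padded with copies of the identity to size $d=4(d_0+2M+3)$. At least half of the elements of $S$ are then equal to the identity.

\subsubsection{The aligned subspace}

Let $W\subseteq V$ be the direct sum of the copies of $U_0$ in all blocks, so that $0<\dim W\le n/2$. Block permutations preserve $W$, and so do block diagonal matrices with blocks in $H$. Thus $W$ is invariant under every element of $S$ except $f_A$ and $f_A^{-1}$. Each of these two acts on $2|T|$ blocks by elements $a^{\pm1}$ with $a$ in the support of $y$, and trivially on the other blocks. Since $\dim(U_0+a^{-1}U_0)=\dim(aU_0+U_0)$, we obtain
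\[
\dim\Big(W+\sum_{s\in S}sW\Big)-\dim W\le4|T|\,\epsilon\dim U_0=\frac{4\epsilon}{b}\dim W\le\epsilon\dim W .
\]
Hence $\mu_{\FF_p}(S)\le\epsilon$.

\subsection{Proof of Theorem~\ref{thm:red}: Spectral Gap}

Call a subset $Y\subseteq G$ {\em controlled} if $\delta(Y)\le\kappa\,\delta(S)$ for every unitary representation of $G$ and every vector, where $\kappa$ is an absolute constant. A product of an absolutely bounded number of controlled sets and their inverses is controlled. We will show that $G$ is controlled.

\subsubsection{The block permutations}

The subgroup $T$ is controlled by Lemma~\ref{lem:T}. Hence so is the set of $T$-conjugates of elements of $S$. By Lemmas~\ref{lem:orb} and~\ref{lem:ab}, the subgroups $\langle\sigma\rangle^T$ and $\langle\tau\rangle^T$ are controlled, and so is their product $Q^T$.

\subsubsection{The abelian diagonal subgroups}

Fix $X\in\mathcal X$ and write $g_t=g^X_t$. The permutation $\sigma$ fixes $0$ and sends $1$ to $u$. Thus, for $g\in X$,
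\[
[\sigma,\Delta_{1,0}(g)]=\Delta_{u,0}(g)\,\Delta_{1,0}(g)^{-1}=\Delta_{u,1}(g).
\]
Let $(\eta_t)_{t\in T}$ be independent uniform bits, and put $z=(\sigma^{\eta_t})_{t\in T}$. Let $h\in T$ be uniform and independent of the bits. The random element
\[
\xi=h\,[z,f_X]\,h^{-1}=\Big(\Delta_{u,1}\big(g_{h^{-1}t}\big)^{\eta_{h^{-1}t}}\Big)_{t\in T}
\]
has controlled support, since $T$ and $\langle\sigma\rangle^T$ are controlled and $f_X\in S$. It lies in the abelian subgroup $\Delta_{u,1}(X)^T\cong X^T$.

Let $\chi=(\chi_t)_{t\in T}$ be a nontrivial character of $X^T$, with $\chi_{t_0}\ne1$. Averaging over the bits first, we get
\[
|\EE\chi(\xi)|\le\EE_h\prod_{t\in T}\Big|\frac{1+\chi_t(g_{h^{-1}t})}{2}\Big|
\le\EE_h\Big|\frac{1+\chi_{t_0}(g_{h^{-1}t_0})}{2}\Big| .
\]
The index $h^{-1}t_0$ is uniform on $T$. So the Cauchy--Schwarz inequality and (\ref{eq:sample}) give
\[
|\EE\chi(\xi)|\le\Big(\frac1{|T|}\sum_{t\in T}\frac{1+\mathrm{Re}\,\chi_{t_0}(g_t)}{2}\Big)^{1/2}\le\sqrt{\frac78}<\frac{15}{16}.
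\]
By Lemma~\ref{lem:ab}, $\Delta_{u,1}(X)^T$ is controlled.

Conjugating by constant tuples in $\langle\tau\rangle^T$ shows that $\Delta_{i+u-1,\,i}(X)^T$ is controlled for every $i$. Now $u-1$ generates $\ZZ_b$, and $\Delta_{i,k}(g)=\Delta_{i,j}(g)\Delta_{j,k}(g)$ for distinct $i,j,k$. It follows that $\Delta_{i,j}(X)^T$ is controlled for all $i\ne j$.

\subsubsection{The full diagonal subgroup}

\begin{lemma}\label{lem:prod}
The group $\tN$ is a product, in a fixed order, of at most $30$ subgroups of the form $\Delta_{i,j}(X)$ with $X\in\mathcal X$.
\end{lemma}
\begin{IEEEproof}
We first show that every element of $N'$ has the form
\begin{equation}\label{eq:comm}
[a_1,\theta]\,[a_2,\phi]\,[\theta^j,\phi]\qquad(a_1,a_2\in A,\ j\in\ZZ).
\end{equation}
For $\gamma\in\{\theta,\phi\}$, the map $a\mapsto[a,\gamma]$ is an endomorphism of the abelian group $A$. So the products $[a_1,\theta][a_2,\phi]$ form a subgroup $A_0$. For $a\in A_0$ we have $\gamma a\gamma^{-1}=a[a,\gamma]^{-1}\in A_0$, so $A_0$ is normal in $N$. The group $H$ acts trivially on $A/A_0$, hence $N/A_0\cong(A/A_0)\times H$ and $N'\subseteq A_0H'$. If $\phi\theta\phi^{-1}=\theta^k$, then $H'=\langle\theta^{1-k}\rangle$, and $\theta^{j(1-k)}=[\theta^j,\phi]$. This proves (\ref{eq:comm}).

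Let $\mathbf g=(g_i)\in\tN$, and write $g_i=a_i\theta^{j_i}\phi^{k_i}$ with $a_i\in A$. The element
\[
\mathbf g'=\prod_{i\ne0}\Delta_{i,0}(a_i)\,\Delta_{i,0}(\theta^{j_i})\,\Delta_{i,0}(\phi^{k_i})\in\tN
\]
agrees with $\mathbf g$ outside position $0$. So $\mathbf g\mathbf g'^{-1}$ is trivial outside position $0$, where its entry lies in $N'$ and has the form (\ref{eq:comm}). For $g,g'\in N$, the commutator $[\Delta_{0,1}(g),\Delta_{0,2}(g')]$ has entry $[g,g']$ in position $0$ and is trivial elsewhere. Thus $\mathbf g\mathbf g'^{-1}$ is a product of $12$ factors of the required kind. In total there are $12+3(b-1)\le30$ factors, and the sequence of subgroups does not depend on $\mathbf g$.
\end{IEEEproof}

Applying Lemma~\ref{lem:prod} in each coordinate $t\in T$ expresses $\tN^T$ as a product of at most $30$ controlled subgroups. Hence $G=\tN^T\cdot Q^T\cdot T$ is controlled, with some absolute constant $\kappa$.

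\subsubsection{The eigenvalue bound}

Let $v\in\ell^2(G)$ be a unit vector of mean zero. The average of $gv$ over $g\in G$ is zero, so $\delta(G)\ge1$ and $\delta(S)\ge1/\kappa$. The operator $P_S=d^{-1}\sum_{s\in S}s$ is self-adjoint. It is positive semidefinite, because at least half of $S$ is the identity. Moreover,
\[
1-\langle P_Sv,v\rangle=\frac1{2d}\sum_{s\in S}\|sv-v\|^2\ge\frac1{2d\kappa^2}.
\]
Therefore $\lambda(G,S)\le\lambda:=1-1/(2d\kappa^2)$, and Theorem~\ref{thm:red} follows.
\hfill\IEEEQED

\section{Application to Signed Permutation Matrices}\label{sec:sign}

The complex lifts of the groups in Section~\ref{sec:main} involve roots of unity of large order. One might suspect that this is the cause of the failure. We now show that it also occurs for matrices with entries $0$ and $\pm1$, at a slower rate. In this section, implied constants may depend on $p$.

\begin{theorem}\label{thm:sign}
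For every odd prime $p$ there are $(d,\lambda)$-admissible pairs $(G,S)$ over $\FF_p$, of arbitrarily large dimension $n$, such that $G$ consists of signed permutation matrices and
\[
\mu_{\FF_p}(S)=O\Big(\frac{\log\log n}{\sqrt{\log n}}\Big).
\]
The same matrices, read over $\CC$, satisfy $\mu_{\CC}(S)\ge(1-\lambda)/2$.
\end{theorem}
\begin{IEEEproof}
Let $m$ be large, let $\Omega=\FF_p^m\setminus\{0\}$, and let $U$ be the space of functions $\Omega\to\FF_p$. Let $\Cm$ now be the companion matrix of a primitive polynomial of degree $m$ over $\FF_p$. Its powers represent $\FF_{p^m}^\star$, so they permute $\Omega$ regularly. Put $(\theta v)(\xi)=v(\Cm\xi)$ and $\phi=1$, and let $A=\{\pm1\}^\Omega$ act by multiplication. The group $N=A\rtimes\langle\theta\rangle$ has order $2^{|\Omega|}|\Omega|$, which is prime to $p$. It is absolutely irreducible by Lemma~\ref{lem:crit}, applied to the coordinate lines.

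{\em The subspace.} Let $\mathcal P_k\subseteq U$ consist of the functions given by polynomials of total degree at most $k$. It is $\theta$-invariant because $\Cm$ is linear over the ground field. This is the cyclic symmetry of punctured Reed--Muller codes \cite{KLP}. We count dimensions as in \cite{Smo}. The monomials with all exponents below $p$ form a basis of the functions on $\FF_p^m$, and a nonzero function vanishing on $\Omega$ has degree $m(p-1)$. So for $k<m(p-1)$,
\[
\dim\mathcal P_k=p^m\,\PP(\Sigma\le k),
\]
where $\Sigma$ is a sum of $m$ independent uniform elements of $\{0,\ldots,p-1\}$. The distribution of $\Sigma$ is symmetric about $m(p-1)/2$. By the local limit theorem, each value has probability $O(m^{-1/2})$. Fix $k=m(p-1)/2-1$ and $U_0=\mathcal P_k$. Then
\begin{equation}\label{eq:RM}
\tfrac14p^m\le\dim U_0\le\tfrac12\dim U,\qquad
\dim\mathcal P_{k+i}-\dim\mathcal P_k=O\big(i\,p^m/\sqrt m\big)\quad(i\ge1).
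\end{equation}

{\em The random element.} We use isolation by hashing, in the manner of \cite{VV,NN}. Let $L_1,\ldots,L_{m+1}$ be independent uniform affine functions $\FF_p^m\to\FF_p$, and put
\[
E_j=\{\xi\in\Omega:\ L_1(\xi)=\cdots=L_j(\xi)=0\}.
\]
With further independent uniform bits $\eta_j$, define $z=\prod_{j=1}^{m+1}(-1)^{\eta_j\mathbf 1_{E_j}}\in A$.

A nontrivial character of $A$ has the form $\chi_I(a)=\prod_{\xi\in I}a(\xi)$ with $\emptyset\neq I\subseteq\Omega$. Choose $j\in\{1,\ldots,m+1\}$ such that $\beta=|I|/p^j$ lies in $(\frac1{2p},\frac12]$. The events $\xi\in E_j$ have probability $p^{-j}$ and are pairwise independent, so
\[
\PP(|I\cap E_j|=1)\ge\beta-\beta^2\ge\frac1{4p}.
\]
Given the affine functions, the mean of $\chi_I(z)$ is $0$ if some $|I\cap E_j|$ is odd, and $1$ otherwise. Hence $0\le\EE\chi_I(z)\le1-1/(4p)$. The product $y'$ of $4p$ independent copies of $z$ is therefore $\exp(-1)$-biased.

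Let $J=\lceil\log_pm\rceil$. Outside $E_J$, the function $z$ agrees with a function of $L_1,\ldots,L_J$, hence with a polynomial of degree at most $(p-1)J$. Let $E$ be the union of the sets $E_J$ of the $4p$ copies. Outside $E$, the function $y'$ agrees with a polynomial of degree at most $4p^2J$. Since $\EE|E|\le4p^{m+1}/m$, the event $|E|>80p^{m+1}/m$ has probability at most $1/20$. Put $y=1$ on this event, and $y=y'$ otherwise. Then $y$ is $\frac12$-biased, because $\exp(-1)+2/20<\frac12$.

{\em Conclusion.} For each $a$ in the support of $y$, the space $U_0+aU_0$ lies in the sum of $\mathcal P_{k+4p^2J}$ and the space of functions supported on a set of size $O(p^m/m)$. By (\ref{eq:RM}), the hypotheses of Theorem~\ref{thm:red} hold with $\epsilon=O(\log m/\sqrt m)$. The resulting group $G$ consists of signed permutation matrices, and $n=\Theta(p^{2m})$. This proves the first assertion.

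Since $p$ is odd, the elements of $G$ can be read as signed permutation matrices over $\ZZ$, and these form an isomorphic group. They span the full matrix algebra modulo $p$, and hence also over $\CC$. So the complex representation is irreducible and unitary, and (\ref{eq:LZ}) gives the second assertion.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}

We have shown that expansion of a Cayley graph does not imply dimension expansion in any positive characteristic, even for absolutely irreducible representations of solvable groups of coprime order. The obstruction is interference alignment. In the companion matrix representation, multiplications by polynomials of degree one nearly preserve a common subspace, while Weil's bound makes them an expanding generating set of the unit group. Theorem~\ref{thm:red} carries both properties over to a bounded number of generators.

Some questions remain. In Corollary~\ref{cor:main}, a subspace of dimension about $n/2$ gains $O(\sqrt n\log n)$ dimensions, whereas irreducibility alone forces a gain of just one. We do not know whether the exponent $1/2$ can be lowered. Also, our groups are imprimitive and our generators are chosen probabilistically. The results do not decide whether particular families, such as the coprime representations of $\mathrm{SL}_2$ over prime fields with the standard generators, are dimension expanders.

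\end{document}
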